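# Periodic points on the Veech–Ward–Bouw–Möller surfaces, and a linear bound for all Veech surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the periodic points of every non-arithmetic Veech–Ward–Bouw–Möller surface and solve the finite blocking problem on the primitive ones. This extends the theorems of Apisa–Saavedra–Zhang and B. Wright to the whole two-parameter family. We also prove that any non-arithmetic Veech surface of genus $g$ has at most $14(g-1)$ periodic points.

## 1. Introduction

A point of a Veech surface $(X,\omega)$ is *periodic* if it is not a zero of $\omega$ and has finite orbit under the affine group. A non-arithmetic Veech surface has finitely many periodic points [GHS].

### Previous results

Periodic points have been classified in genus two by Möller [M2], on the regular and double $n$-gons by Apisa–Saavedra–Zhang [ASZ], on Ward's surfaces by B. Wright [WB], and on Prym eigenforms in minimal strata by Freedman [F]. An algorithm for individual surfaces is given in [CEFL].

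The surfaces of [ASZ] and [WB] are the cases $m=2$ and $m=3$ of the Veech–Ward–Bouw–Möller family [BM, H, WA]. The classification for the whole family was asked for in [AW, Problem 1.5] and in [ASZ].

For general non-arithmetic Veech surfaces, Möller [M2, §3] deduced from work of Buium a bound on the number of periodic points. It depends only on $g$ but grows very fast. Shinomiya's bounds [S] also depend on the Veech group. When the trace field has degree $g$, combining [M2] with [LSW] gives a bound quadratic in $g$.

### The surfaces

We use the polygonal model of Hooper and Mukamel [H]. Fix $m\ge2$ and $n\ge3$, and put $\mu=\pi/m$ and $\nu=\pi/n$.

For $0\le k<m$, let $P_k$ be the convex $2n$-gon whose $j$-th edge has direction $e^{ij\nu}$, and whose edges alternate between *backward* edges of length $\sin k\mu$ and *forward* edges of length $\sin(k+1)\mu$. Thus $P_0$ and $P_{m-1}$ are regular $n$-gons.

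Choose whether the forward edges of $P_0$ are the even or the odd ones. Inductively, if edge $j$ of $P_{k-1}$ is forward, declare edge $j+n$ of $P_k$ backward and glue the two by a translation. This gives a surface $Y=Y_{m,n}$. The two initial choices differ by a rotation through $\nu$.

There are two kinds of affine involution with derivative $-\mathrm{Id}$.

* If $n$ is even, $\iota_1$ rotates each $P_k$ about its center.
* If $m$ is even or $n$ is odd, $\iota_2$ rotates $P_k$ onto $P_{m-1-k}$, exchanging forward and backward edges.

Put $\bar Y=Y/\langle\iota_1\iota_2\rangle$ if $m$ and $n$ are both even, and $\bar Y=Y$ otherwise. Let $\iota$ be the involution induced on $\bar Y$. For $m=2$, $\bar Y$ is the regular or double $n$-gon.

By [H, §4], these are Veech surfaces, and exchanging $m$ and $n$ gives an affinely equivalent surface, so nothing is lost by assuming $n\geq 3$. They are arithmetic exactly when, up to order,
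$$(m,n)\in\{(2,3),(2,4),(2,6),(3,3),(4,4),(6,6)\}.$$
In those cases periodic points are dense. **We exclude them from now on.** Then $\bar Y$ is primitive, and the vertices form $\gcd(m,n)$ zeros of $Y$, each of cone angle $2\pi\kappa$, where $\kappa=(mn-m-n)/\gcd(m,n)\ge3$ [H, §4].

### New results

**Theorem A.** *The periodic points of $Y_{m,n}$ are exactly:*

1. *the centers of the $m$ polygons, if $n$ is even;*
2. *the midpoints of the $n$ edges shared by $P_{m/2-1}$ and $P_{m/2}$, if $m$ is even;*
3. *the center of $P_{(m-1)/2}$, if $m$ and $n$ are both odd.*

*The periodic points of $\bar Y$ are exactly the nonsingular fixed points of $\iota$.*

**Theorem B.** *A non-arithmetic Veech surface of genus $g$ with $s$ distinct zeros has at most $12(g-1)+s\le14(g-1)$ periodic points.*

Linear growth is optimal, since the double $(2g+1)$-gon has $2g+1$ periodic points.

Two points are *finitely blocked* if some finite set of other points meets every straight segment between them that has no zero in its interior.

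**Corollary C.** *Points $p,q\in\bar Y$ are finitely blocked if and only if $p$ is nonsingular and $q=\iota(p)$.*

Both theorems start from Möller's torsion theorem (§2). For Theorem B we follow the idea of Manin [Ma] and Buium that torsion sections satisfy differential equations (§3). For Theorem A we degenerate to a cusp, as in [M2], but we study the *rate* at which a periodic point approaches a node (§4). This leaves at most four periodic points in each cylinder (§5), and flat geometry then locates them (§6).

We use the *rational height lemma* [ASZ, Lemma 3.5], due to Apisa: a periodic point divides the height of any cylinder containing it in a rational ratio.

## 2. Conjugate differentials

Let $(X,\omega)$ be a non-arithmetic Veech surface. Its trace field $K\ne\mathbb Q$ is totally real. The plane spanned by $\xi_1=[\operatorname{Re}\omega]$ and $\xi_2=[\operatorname{Im}\omega]$ is defined over $K$. After applying a matrix that sends two independent absolute periods to $1$ and $i$, we have $\xi_1,\xi_2\in H^1(X,K)$. If the horizontal direction is periodic, we choose the matrix to preserve it.

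For $\tau\in\mathbb H$, the form $\omega_\tau=\operatorname{Re}\omega+\tau\operatorname{Im}\omega$ defines a complex structure $X_\tau$ on $X$. These form a holomorphic family. We use two results of Möller.

* The Galois conjugates of $\langle\xi_1,\xi_2\rangle$ form a direct sum of rank two sub-variations of Hodge structure ([M1]; see also [M2, §2]).
* The difference of two points, each periodic or a zero, is torsion in the quotient of the Jacobian defined by this sum [M2, Theorem 3.3].

Fix an embedding $\sigma:K\to\mathbb R$. By the first result there is a holomorphic form $\eta_\tau$ on $X_\tau$, depending holomorphically on $\tau$, with
$$[\eta_\tau]=\xi_1^\sigma+\varphi(\tau)\xi_2^\sigma,\qquad \varphi(\tau)\notin\mathbb R .$$
If $\sigma\ne\mathrm{id}$, it is not proportional to $\omega_\tau$.

**Lemma 2.1.** *Let $\gamma$ be a path from a zero to a zero or a periodic point, and write $\int_\gamma\omega=x+iy$. Then $x,y\in K$ and $\int_\gamma\eta_\tau=x^\sigma+y^\sigma\varphi(\tau)$.*

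*Proof.* Fix $\tau$. By the torsion theorem there is $\hat\gamma\in H_1(X,\mathbb Q)$ over which $\omega_\tau$ and $\eta_\tau$ have the same integrals as over $\gamma$. The equality for $\omega_\tau$ gives $x=\xi_1(\hat\gamma)$ and $y=\xi_2(\hat\gamma)$. The equality for $\eta_\tau$ is then the claim. ∎

Let $\psi$ be an orientation-preserving affine map. Write $\psi^*\xi_1=d\xi_1+b\xi_2$ and $\psi^*\xi_2=c\xi_1+a\xi_2$. The matrices $M=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{SL}_2(K)$ form a lattice in $\mathrm{SL}_2(\mathbb R)$. The map $\psi:X_{M\tau}\to X_\tau$ is holomorphic, and comparing cohomology classes gives
$$\psi^*\omega_\tau=(c\tau+d)\,\omega_{M\tau},\qquad \psi^*\eta_\tau=(c^\sigma\varphi(\tau)+d^\sigma)\,\eta_{M\tau},\qquad \varphi(M\tau)=M^\sigma\varphi(\tau).\tag{1}$$
A parabolic $M^\sigma$ has no non-real fixed point, so $\varphi$ is not constant.

## 3. Proof of Theorem B

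Take $\sigma\neq\mathrm{id}$. We construct a nonzero meromorphic function on some $X_\tau$ that vanishes at all periodic points and has few poles.

**Construction.** Put $\zeta=\int\omega_\tau$ and $I=\int\eta_\tau$, integrating along a common path that starts at a zero. Away from the zeros, $(\zeta,\tau)$ are holomorphic local coordinates on the family, and $I$ is holomorphic. Introduce a variable $v$ and set
$$D=\partial_\tau+v\,\partial_\zeta,\qquad \mathcal L=\varphi'D^2-\varphi''D,\qquad E=\mathcal LI .$$
On functions of $\tau$ alone, $\mathcal L$ has kernel $\langle1,\varphi\rangle$. The function $E$ is a quadratic polynomial in $v$, with leading coefficient $\varphi'\,\partial_\zeta(\eta_\tau/\omega_\tau)\not\equiv0$.

By Lemma 2.1, changing the path adds some $x+y\tau$ to $\zeta$ and adds $x^\sigma+y^\sigma\varphi$ to $I$. If we also add $y$ to $v$, then $D$ and $E$ are unchanged. So $E$ is well defined up to translation of $v$.

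Put $F=E$ if the discriminant of $E$ is not identically zero, and $F=\partial_vE$ otherwise. In either case $F$ vanishes wherever $E$ does. For generic $(\zeta,\tau)$, the roots of $F$ are simple and are roots of $E$. Let
$$R=\operatorname{Res}_v(F,DF),$$
with formal degrees $(2,3)$ in the first case and $(1,2)$ in the second. Resultants are translation invariant. Hence $R$ is a single-valued holomorphic function on the family with the zeros removed.

**Zeros of $R$.** A periodic point traces a curve $\zeta=x+y\tau$. With $v=y$, this is an integral curve of $D$. Along it $I=x^\sigma+y^\sigma\varphi$, so $E=0$. Therefore $F=DF=0$ along the curve, and $R$ vanishes at the periodic point for every $\tau$.

**Poles of $R$.** Near a zero of cone angle $2\pi N$, integrate from that zero, and write $\zeta=z^N$ and $v=\zeta u$. Then
$$D=\partial_\tau+\tfrac1N\,uz\,\partial_z-u^2\partial_u .$$
Let $\mathcal O$ denote the holomorphic functions of $(z,\tau)$ near $z=0$. The operator $D$ preserves $z^j\mathcal O[u]$ for every $j\in\mathbb Z$, and $I\in z\mathcal O$.

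In the first case $F,DF\in z\mathcal O[u]$, so
$$R=\zeta^{-6}\operatorname{Res}_u(F,DF)\in z^{5-6N}\mathcal O.$$
In the second case $F,DF\in z^{1-N}\mathcal O[u]$, so
$$R=\zeta^{-2}\operatorname{Res}_u(F,DF)\in z^{3-5N}\mathcal O.$$
As $N\ge2$, the pole has order at most $6N-5$ in both cases. Since $\sum N=2g-2+s$, the total order of the poles on $X_\tau$ is at most $12(g-1)+s$.

**$R$ is not identically zero.** The nonconstant function $\eta_\tau/\omega_\tau$ has a pole. So at some zero
$$I=G(\tau)z^j+O(z^{j+1}),\qquad G\not\equiv0,\qquad 0<\rho:=j/N<1 .$$
There $z^{-j}E=e(\tau,u)+O(z)$, where $\zeta^\rho e=\mathcal L(G\zeta^\rho)$. The coefficient of $u^2$ in $e$ is $\rho(\rho-1)\varphi'G\not\equiv0$. Near $(0,\tau_0)$, for generic $\tau_0$, the quadratic formula therefore expresses the roots of $E$ as holomorphic functions $u=U(\sqrt z,\tau)$.

Suppose $R\equiv0$. Then $DF$ vanishes identically along one of these roots. That root of $F$ is generically simple, so $D(u-U)=0$ along it. This means
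$$U^2+\partial_\tau U+\tfrac1N\,Uz\,\partial_zU=0 .$$
Setting $z=0$ gives $U_0'=-U_0^2$ for $U_0=U(0,\cdot)$. Hence $U_0=\ell'/\ell$ for a nonzero polynomial $\ell(\tau)$ of degree at most one.

Thus the set
$$T=\{[\ell]: e(\tau,\ell'/\ell)\equiv0\}\subset\mathbb P^1(\mathbb C)$$
is nonempty. It has at most two elements, because $e$ is quadratic in $u$. Restricting $\mathcal L(G\zeta^\rho)$ to the curve $\zeta=\ell(\tau)$, $v=\ell'$, we see that $[\ell]\in T$ if and only if, locally, $G\ell^\rho\in\langle1,\varphi\rangle$.

If $\psi$ fixes the chosen zero, then (1) gives
$$G(\tau)(c\tau+d)^\rho=\text{const}\cdot(c^\sigma\varphi(\tau)+d^\sigma)\,G(M\tau).$$
Together with $\varphi(M\tau)=M^\sigma\varphi(\tau)$, this shows that $T$ is invariant under $\ell\mapsto(c\tau+d)\ell(M\tau)$. These $\psi$ form a subgroup of finite index. But a lattice in $\mathrm{SL}_2(\mathbb R)$ has no finite orbit on $\mathbb P^1(\mathbb C)$, a contradiction.

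Choose $\tau$ with $R|_{X_\tau}\not\equiv0$. This function has at most $12(g-1)+s$ zeros, which proves Theorem B. ∎

## 4. Periodic points in a cylinder

Suppose the horizontal direction of $(X,\omega)$ is periodic. Cut each horizontal cylinder along its core, extend both halves to half-infinite cylinders, and join their ends in a node. This gives a stable curve $X_\infty$ with a stable differential $\omega_\infty$.

In this section we assume that all horizontal cylinders have the same modulus and that all components of $X_\infty$ are rational.

Use flat coordinates $(x,y)$ on a cylinder of circumference $c$ and height $h$, with origin at a zero on its bottom boundary. Put
$$q=e^{2\pi i\tau h/c},\qquad z=e^{2\pi i(x+\tau y)/c},\qquad w=q/z .$$
The parameter $q$ is the same for all cylinders. The values of $z$ on the bottom boundary and of $w$ on the top boundary do not depend on $\tau$. So $X_\tau$ is obtained from $X_\infty$ by the plumbing $zw=q$ at every node, and the family extends over $q=0$.

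The stable differentials on the fibers form a vector bundle over the $q$-disc. Taking periods around the core curves is a holomorphic bundle map. It is injective at $q=0$, because the components are rational, and so it has a holomorphic left inverse near $0$. The core periods of $\eta_\tau$ are the constants $c^\sigma$. Hence $\eta_\tau$ extends holomorphically to $q=0$. Its limit $\eta_\infty$ is the unique stable differential with these periods.

**Proposition 4.1.** *Let $Z$ be a horizontal cylinder. Suppose that, at its node, $\eta_\infty/\omega_\infty$ has local degree $N_+$ on the $z$-branch and $N_-$ on the $w$-branch, with $N_\pm\in\{1,2\}$. Then the interior of $Z$ contains at most $N_++N_-$ periodic points. All of them have relative height $N_-/(N_++N_-)$.*

*Proof.* Near the node, write
$$\vartheta:=\eta_\tau-\frac{c^\sigma}{c}\,\omega_\tau=\sum_{j,k\ge0}b_{jk}z^jw^k\,\frac{dz}z .$$
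Its core period vanishes for all $q$, so $b_{jj}=0$ for all $j$. Thus $\vartheta=d\Psi$ on each fiber, where
$$\Psi(z,w)=\sum_{j\ne k}\frac{b_{jk}}{j-k}\,z^jw^k .$$
The functions $\Psi(z,0)$ and $\Psi(0,w)$ vanish to orders exactly $N_+$ and $N_-$.

The integral of $\vartheta$ from the bottom zero to $(z,w)$ is $\Psi(z,w)+H(q)$. Its integral across $Z$ to a zero on the top boundary is a function $H_1(q)$. Both $H$ and $H_1$ are holomorphic at $0$, because the family is a product away from the nodes. By Lemma 2.1,
$$H_1=\text{const}+h^\sigma\varphi(\tau)-\frac{c^\sigma}{c}\,h\tau .$$

Let $p$ be a periodic point at height $\theta h$, with $0<\theta<1$. Since $\theta$ is rational, Lemma 2.1 gives $\Psi(p)+H=\text{const}+\theta H_1$. At $p$ we have $|z|=|q|^\theta$ and $|w|=|q|^{1-\theta}$, so $\Psi(p)\to0$ as $q\to0$. This determines the constant:
$$\Psi(p)=\theta\bigl(H_1(q)-H_1(0)\bigr)-\bigl(H(q)-H(0)\bigr).\tag{2}$$

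In particular $\Psi(z,0)+\Psi(0,w)=O(q)$ at $p$. The two terms have sizes comparable to $|q|^{N_+\theta}$ and $|q|^{N_-(1-\theta)}$. These exponents have sum at most $2$. If they were different, the smaller would be less than $1$, and the sum could not be $O(q)$. Hence $\theta=N_-/(N_++N_-)$.

By (2), for fixed small $q$ all the periodic points solve the same equation $\Psi=\delta$, where $\delta=O(q)$. Fix a small $\epsilon>0$ and take $q$ much smaller. On the two oriented boundary circles of the annulus $\{zw=q,\ |z|,|w|\le\epsilon\}$, the function $\Psi-\delta$ has winding numbers $N_+$ and $N_-$. So it has $N_++N_-$ zeros there. ∎

## 5. The cusps of $Y_{m,n}$

We treat both initial choices in the construction of $Y$ at once. Therefore **everything proved about the horizontal direction holds in every direction in $\nu\mathbb Z$.**

### 5.1. Cylinders

Put
$$W_{k,l}=\frac{\sin k\mu\,\sin l\nu}{\sin\nu},\qquad \lambda=2\cos\mu+2\cos\nu=4\cos\tfrac{\mu+\nu}2\cos\tfrac{\mu-\nu}2 .$$

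Let edge $j$ of a polygon run from $v_j$ to $v_{j+1}$ and have length $a_j$. The horizontal chords $v_{-l}v_{l+1}$, for $0\le l<n$, cut the polygon into trapezoids numbered $1,\dots,n-1$. Some of these may be degenerate. Trapezoid $l$ has the edges $\pm l$ as legs. Chord $l$ has length
$$\sum_{j=-l}^{l}a_j\cos j\nu=\frac{a_l\sin(l+1)\nu+a_{l+1}\sin l\nu}{\sin\nu}.\tag{3}$$

For odd $k$, renumber the chords and trapezoids of $P_k$ from the top. The gluing rule then gives the following description. For a fixed parity $\varepsilon$, let
$$\Lambda=\{(k,l)\in\mathbb Z^2:k+l\equiv\varepsilon \bmod 2\},\qquad \mathcal R=[0,m]\times[0,n].$$

* The horizontal cylinders $Z_{k,l}$ are indexed by the points of $\Lambda$ interior to $\mathcal R$. The cylinder $Z_{k,l}$ is the union of the $l$-th trapezoids of $P_{k-1}$ and $P_k$.
* Represent chord $l$ of $P_k$ by the diagonal of $[k,k+1]\times[l,l+1]$ with endpoints in $\Lambda$. By (3), the length of the chord is the sum of $W$ at the other two corners.
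* Each boundary circle of $Z_{k,l}$ is represented by two collinear diagonals at $(k,l)$.
* Two diagonals meeting on a side of $\mathcal R$ represent the same saddle connection. A diagonal ending at a corner of $\mathcal R$ represents a chord of length zero.

Thus $Z_{k,l}$ has height $W_{k,l}\sin\nu$ and circumference
$$W_{k,l+1}+W_{k+1,l}+W_{k,l-1}+W_{k-1,l}=\lambda W_{k,l}.$$
All moduli are equal. In particular, some affine map performs a single Dehn twist in every horizontal cylinder. We call it the *twist*.

The diagonals join up into billiard paths in $\mathcal R$. Each passage of a path through an interior point of $\Lambda$ represents a half-infinite cylinder of $Y_\infty$. Consecutive passages are glued along one saddle connection. So the components of $Y_\infty$ correspond to billiard paths. A closed path gives a cycle of half-cylinders, and a path between corners gives a chain.

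### 5.2. Uniformization

We use the classical relation between such billiard paths and Lissajous curves (see [KP]). Unfold a path to a line $(t+k_0,t)$ with $k_0\in\mathbb Z$, and put
$$\alpha=(t+k_0)\mu,\qquad \beta=t\nu.$$
The folded position is determined by $(\cos\alpha,\cos\beta)$, and the path has period $2L$, where $L=\operatorname{lcm}(m,n)$.

Let $S$ be the sphere $(\mathbb C/2L\mathbb Z)\cup\{\pm i\infty\}$. If the path meets a corner at time $t_0$, divide also by $t\mapsto2t_0-t$.

**Lemma 5.1.** *The normalization of the corresponding component of $(Y_\infty,\omega_\infty)$ is $(S,\pm\Omega)$, where*
$$\Omega=\frac{\lambda}{2i\sin\nu}\cdot\frac{\sin\alpha\,\sin\beta}{\sin\pi t}\,dt .$$

*Proof.* The form $\Omega$ descends to $S$. Its poles are simple and correspond to the passages through interior points $(k,l)$. The periods around them are $\pm\lambda W_{k,l}$. Its only zeros on $S$ are at $\pm i\infty$, of order $L(1-\frac1m-\frac1n)-1=\kappa-1$. (At a corner, the simple zero in $t$ disappears in the quotient.) Let $V\in\{1,2\}$ be the number of zeros and $J$ the number of poles.

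All periods are real, so $\operatorname{Im}\int\Omega$ is single-valued. It is invariant under $t\mapsto\bar t$, so the zeros lie on one level set. The complement of this level set consists of one half-infinite cylinder for each pole. By Euler's formula, the level set consists of $J+V-2$ saddle connections.

There are also $J+V-2$ real intervals joining consecutive poles on $S$. Each is a complete vertical trajectory, so it crosses exactly one saddle connection. Complex conjugation reverses that saddle connection, so the crossing is at its midpoint. Hence the intervals correspond bijectively to the saddle connections. The half-cylinders are therefore glued in the same chain or cycle as in §5.1. Each boundary circle contains at most two saddle connections, so it remains only to compare lengths.

In a chain, the circumferences determine the lengths. In a cycle, choose $t_1\in\frac12+\mathbb Z$ in one of the intervals, and let $\alpha_1,\beta_1$ be the corresponding angles. The saddle connection crossing this interval is homotopic, in the complement of the poles, to the line $\operatorname{Re}t=t_1$. We use
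$$\int_{\mathbb R}\frac{\cosh by}{\cosh\pi y}\,dy=\frac1{\cos(b/2)}\qquad(|b|<\pi).$$
It shows that the period of the saddle connection is, up to sign,
$$\frac{\lambda}{4\sin\nu}\left(\frac{\cos(\alpha_1-\beta_1)}{\cos\frac{\mu-\nu}2}-\frac{\cos(\alpha_1+\beta_1)}{\cos\frac{\mu+\nu}2}\right)
=\frac{\sin(\alpha_1-\frac\mu2)\sin(\beta_1+\frac\nu2)+\sin(\alpha_1+\frac\mu2)\sin(\beta_1-\frac\nu2)}{\sin\nu}.$$
Up to sign, this is the length found in §5.1. ∎

In particular, the assumptions of §4 hold for $Y$.

### 5.3. A convenient Galois conjugate

For $r$ coprime to $2mn$, define $0<a_0<m$ and $0<b_0<n$ by
$$a_0\equiv\pm r\pmod{2m},\qquad b_0\equiv\pm r\pmod{2n},$$
with independent signs. The number $\cos a_0\mu+\cos b_0\nu$ is a conjugate of $\lambda/2\neq0$, so $a_0/m+b_0/n\ne1$. Let $(a,b)$ be whichever of $(a_0,b_0)$ and $(m-a_0,n-b_0)$ satisfies
$$a/m+b/n<1 .\tag{4}$$
Note that $\gcd(a,m)=\gcd(b,n)=1$.

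**Lemma 5.2.** *One can choose $r$ so that $a=b>1$ if $m=n$, and exactly one of $a,b$ equals $1$ if $m\ne n$.*

*Proof.* The statement is symmetric, so in this proof assume $m\ge n\ge2$.

*Case $n=m$ or $n=2$.* Here $m\notin\{2,3,4,6\}$. Take an odd $r$ coprime to $m$ with $1<r<m-1$.

*Case $n\ge4$ and $n\nmid m$.* Put $\gamma=\gcd(m,n)$ and let $\phi$ be Euler's function. The real subfield of $\mathbb Q(e^{i\mu})\cap\mathbb Q(e^{i\nu})=\mathbb Q(e^{i\pi/\gamma})$ has degree $\max(1,\phi(2\gamma)/2)<\phi(2n)/2$. So some automorphism fixes $e^{i\mu}$ and moves $\cos\nu$. It gives $(a,b)=(1,b_0)$ with $b_0>1$.

*Case $n=3$ and $3\nmid m$.* Take $r\equiv3\pmod{2m}$ and $r\equiv1\pmod3$. This gives $(3,1)$ if $m\ge5$, and $(1,2)$ if $m=4$.

*Case $3\le n<m$ and $n\mid m$.* If $m/n$ is even, $r=m-1$ gives $(1,n-1)$. Otherwise let $p$ be an odd prime dividing $m/n$. Take $r=2m/p-1$ if this is prime to $p$. If it is not, then $p\nmid n$, and we take $r=2m/p+1$. In both cases $(a_0,b_0)=(r,1)$.

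For the first choice, $r/m+1/n<2/3+1/3$. For the second, $(p,n)\neq(3,3)$, so $r/m+1/n\le 2/p+1/(pn)+1/n\le1$, and equality with $1$ has already been excluded. Thus $(a,b)=(r,1)$. ∎

Fix this $r$. Let $\sigma$ be the restriction to $K$ of an automorphism of $\overline{\mathbb Q}$ that raises the $2mn$-th roots of unity to the $r$-th power. The normalization in §2 multiplies all circumferences by one constant. So their conjugates are proportional to $\sin rk\mu\,\sin rl\nu$. Since $k+l$ has fixed parity, they are also proportional to $\sin ak\mu\,\sin bl\nu$.

On each component, consider
$$f=\frac{\sin a\alpha}{\sin\alpha}\cdot\frac{\sin b\beta}{\sin\beta}.$$
This is a polynomial in $\cos\alpha$ and $\cos\beta$, so it takes the same value on the two branches of each node. By (4), $f\Omega$ is holomorphic at $\pm i\infty$. Thus $f\omega_\infty$ is a stable differential whose core periods are proportional to those of $\eta_\infty$. By uniqueness, $\eta_\infty/\omega_\infty$ is a nonzero constant multiple of $f$.

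Call $Z_{k,l}$ *symmetric* if $k=m/2$ or $l=n/2$. Call it *diagonal* if it is not symmetric, $m=n$, and $l\in\{k,n-k\}$.

**Proposition 5.3.** *Let $\Pi$ be the set of periodic points in the interior of $Z_{k,l}$.*

1. *If the cylinder is not diagonal, then $\Pi$ lies on its core curve and $|\Pi|\le4$. Moreover, $|\Pi|\le2$ if the cylinder is not symmetric, or if $m=n$ and $(k,l)\ne(n/2,n/2)$.*
2. *If the cylinder is diagonal, then $\Pi$ is empty or consists of three equally spaced points on a horizontal closed geodesic.*

*Proof.* Put $Q_a(x)=a\cot ax-\cot x$, so that $Q_1=0$. The function $f$ is nonzero at the node. On its two branches, the values of $(\log f)'$ are, up to sign,
$$\mu Q_a(k\mu)+\nu Q_b(l\nu)\quad\text{and}\quad\mu Q_a(k\mu)-\nu Q_b(l\nu).\tag{5}$$
On both branches $(\log f)''=\mu^2Q_a'(k\mu)+\nu^2Q_b'(l\nu)$. For $a\ge2$ we have
$$Q_a'(x)=\frac1{\sin^2x}-\frac{a^2}{\sin^2ax}<0,$$
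because $|\sin ax|<a|\sin x|$. Hence $(\log f)''<0$, and $N_\pm\le2$.

For $a\ge2$, let $\sigma_a$ be the automorphism $e^{2i\mu}\mapsto e^{2ia\mu}$ of $\mathbb Q(e^{2i\mu})$. Then
$$iQ_a(k\mu)=(a\sigma_a-1)(i\cot k\mu).$$
The $\mathbb Q$-linear map $a\sigma_a-1$ is injective, since $\sigma_a$ has finite order. So $Q_a(k\mu)=0$ exactly when $k=m/2$. Also $|Q_a(k\mu)|=|Q_a(k'\mu)|$ exactly when $k'\in\{k,m-k\}$. The same holds for $Q_b$ when $b\geq2$.

If $m\ne n$, one of $Q_a,Q_b$ is identically zero. By (5), $N_+=N_-$, and both equal $1$ unless the cylinder is symmetric.

If $m=n$, then $a=b$. By (5), the local degrees are $2,2$ at $(n/2,n/2)$, they are $1,2$ for diagonal cylinders, and they are $1,1$ otherwise.

Now apply Proposition 4.1. At relative height $1/3$ or $2/3$, each orbit of the twist consists of three equally spaced points. ∎

## 6. Proof of Theorem A

The points listed in the theorem are the nonsingular fixed points of $\iota_1$ and $\iota_2$. The set of points fixed by some affine map with derivative $-\mathrm{Id}$ is finite and invariant under the affine group. So the listed points are periodic. We prove the converse.

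Fix $Z=Z_{k,l}$. Put $B=W_{k+1,l}$, $D=W_{k-1,l}$ and $\{A,C\}=\{W_{k,l+1},W_{k,l-1}\}$. Choose the labels so that the trapezoid of $Z$ in $P_k$ has top $A+B$ and bottom $B+C$. The other trapezoid then has top $C+D$ and bottom $D+A$. The circumference is $c=A+B+C+D$, and the height $h$ satisfies $h\cot\nu=(A+C)/2$.

The saddle connections of direction $\nu$ are the chords $v_jv_{3-j}$. Those crossing a given trapezoid pass through its top right or its bottom left vertex. They cut each horizontal closed geodesic of $Z$ into arcs of lengths $A,B,C,D$, in cyclic order. Some of these lengths may be zero. Each arc of positive length crosses a cylinder of direction $\nu$ from one side to the other.

Identify the core of $Z$ with $\mathbb R/c\mathbb Z$, with $0$ on the vertical axis of $P_k$. Put
$$e=\frac{A-C}4,\qquad d=\frac{B-D}4 .$$
The chord through the top right vertex meets the core at $(A+B)/2-(A+C)/4=e+B/2$. Hence the arcs $B,C,D,A$ on the core have midpoints
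$$e,\qquad \frac c4+d,\qquad \frac c2-e,\qquad-\frac c4-d.\tag{6}$$

We have $e=0$ exactly when $l=n/2$, and then $0$ and $c/2$ are centers of polygons. We have $d=0$ exactly when $k=m/2$, and then $\pm c/4$ are edge midpoints as in item 2 of the theorem.

**Step 1. Diagonal cylinders have no interior periodic points.**

Otherwise there are three equally spaced periodic points on a horizontal closed geodesic. Here $\{B,D\}=\{A,C\}$, so the arcs have lengths $A,A,C,C$ in cyclic order.

Suppose first that $1<l<n-1$. For rational $0<x<y\le\frac12$, the ratio $\sin\pi x/\sin\pi y$ is rational only if $(x,y)=(\frac16,\frac12)$ ([Mc]; [ASZ, Lemma 2.4]). Since $l\ne n/2$ and $n\ne6$, the ratio $A/C$ is therefore irrational.

By the rational height lemma in direction $\nu$, each of the three points divides its arc rationally. Consider one of the three open intervals between the points. It meets the $A$-arcs in length $r_1A$ and the $C$-arcs in length $r_2C$, with $r_1,r_2\in\mathbb Q$. Its length is $\frac23(A+C)$, so $r_1=r_2=\frac23$. Each of the three intervals thus contains a point where an $A$-arc meets a $C$-arc. There are only two such points, a contradiction.

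The remaining diagonal cylinders have $l\in\{1,n-1\}$ and height $\sin^2\nu$. For them there are just two arcs, each of length $c/2$. These cross cylinders of height $\sin\nu\sin2\nu\ne\sin^2\nu$. By Proposition 5.3 and the case just treated, those cylinders have interior periodic points only on their cores. So our three points are endpoints or midpoints of the two arcs. Their distances are then multiples of $c/4$, which contradicts the spacing $c/3$.

**Step 2. Every periodic point interior to $Z$ is on the list.**

Let $\Pi$ be the set of these points. By Step 1 and Proposition 5.3, applied in the directions $0$ and $\nu$, the set $\Pi$ lies on the core and consists of endpoints and midpoints of arcs.

The twist shows that $\Pi$ is invariant under $x\mapsto x+c/2$. Reflecting every polygon in its vertical axis normalizes the affine group, so $\Pi$ is also invariant under $x\mapsto-x$.

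A point of $\Pi$ outside $\{0,\pm c/4,c/2\}$ would therefore give four such points. Then $Z$ would be symmetric, and so would contain two more periodic points from the list. This contradicts $|\Pi|\le4$. Hence $\Pi\subset\{0,\pm c/4,c/2\}$.

Suppose that $0,c/2\in\Pi$ but $e\ne0$. Then $0<|e|\le c/4$ and $|d|<c/4$, so neither point occurs in (6). Both must be among the endpoints
$$e\pm B/2,\qquad c/2-e\pm D/2.$$
Since $|e|+B/2$ and $|e|+D/2$ are less than $c/2$, this forces $B=D=2|e|>0$. Thus $k=m/2$ and $m\ge4$, and the equation $B=2|e|$ reads
$$\cos\mu=\sin\nu\,|\cot l\nu| .$$
If $2\le l\le n-2$, the right side is at most $\sin\nu\cot2\nu<\frac12$, while $\cos\mu>\frac12$. So $l\in\{1,n-1\}$, and hence $m=n$. Proposition 5.3 now gives $|\Pi|\le2$. But $\Pi$ contains $0$ and $c/2$, and also $\pm c/4$ because $k=m/2$. This is a contradiction.

So $0,c/2\in\Pi$ implies $e=0$. The same argument, with $(m,k,B,D)$ and $(n,l,A,C)$ exchanged, shows that $\pm c/4\in\Pi$ implies $d=0$. In both cases the points are on the list.

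**Step 3. The remaining points.**

Let $p$ be a periodic point that is interior to no cylinder with direction in $\nu\mathbb Z$. Every open edge lies in the interior of such a cylinder. So $p$ is interior to some $P_k$, and it lies on a chord in each of these directions.

Let $v_{-l}v_{l+1}$ be the horizontal chord through $p$. The only chords of directions $\nu$ and $-\nu$ that can cross it are $v_{1-l}v_{l+2}$ and $v_{-l-1}v_l$. These are mirror images in the vertical axis, so $p$ lies on that axis. The same argument in direction $\nu$ puts $p$ on a second axis of symmetry. Hence $p$ is the center of $P_k$.

If $n$ is even, $p$ is on the list. Suppose $n$ is odd. A chord through $p$ joins two antipodal vertices. Their orbits under rotation by $2\nu$ form a regular $2n$-gon, which must be $P_k$. So $\sin k\mu=\sin(k+1)\mu$, that is, $m=2k+1$. Again $p$ is on the list.

This proves the theorem for $Y$. The map $Y\to\bar Y$ is unbranched at nonsingular points, and it sends zeros to zeros because $\kappa\ge3$. A finite-index subgroup of the affine group of $\bar Y$ lifts to a finite-index subgroup of that of $Y$. So the periodic points of $\bar Y$ are the images of the listed points. These are the nonsingular fixed points of $\iota$. ∎

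## 7. Proof of Corollary C

Since $\bar Y$ is primitive of genus at least two, its minimal half-translation quotient is $\bar Y/\iota$. We use the results of [AW, §3], in the form recalled in the proof of [ASZ, Corollary 1.6]:

* Each pair $(p,\iota p)$ with $p$ nonsingular is finitely blocked.
* Any other finitely blocked pair consists of periodic points or zeros, and is blocked by periodic points.

So it suffices to join each remaining pair of periodic points or zeros by a segment with no periodic point or zero in its interior. We do this for lifts to $Y$. We may move the lifts by twists, since these commute with the deck group.

*A zero and a periodic point.* The endpoints of the edges shared by $P_{k-1}$ and $P_k$ include all vertices of both polygons. So every zero is a vertex of every polygon, and a segment within one polygon works.

*Two periodic points with distinct images in $\bar Y$.* Two edge midpoints are joined by a chord of $P_{m/2}$. This chord meets another periodic point only if $n$ is even and the midpoints are antipodal. In that case they have the same image in $\bar Y$.

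For pairs involving a center, $n$ is even. The twists in directions $0$ and $\nu$ permute the centers $o_0,\dots,o_{m-1}$ by $(01)(23)\cdots$ and $(12)(34)\cdots$, in some order. This is the action of the dihedral group on the vertices of an $m$-gon. Given a center and a midpoint, move the center to $o_{m/2}$ and join the two inside $P_{m/2}$.

Any two centers are exchanged by a reflection, and every reflection is conjugate to one of the two generators. So the pair can be moved to some $\{o_{k-1},o_k\}$. These two points are joined by half a core curve. It contains no other periodic point unless $k=m/2$, and then the two centers have the same image in $\bar Y$.

*Two zeros.* Distinct zeros of $Y$ are joined by a chord of $P_0$, whose direction lies in $\nu\mathbb Z$. In that direction they are the two zeros of one sphere from Lemma 5.1. So they are joined by $2\kappa\ge6$ parallel saddle connections. Each of $\iota_1,\iota_2$ fixes at most two points of this sphere. Hence at most four of these saddle connections contain periodic points.

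Finally, for one parity $\varepsilon$ there is a billiard path starting at a corner. Its sphere has a single zero, joined to itself by $\kappa\ge3$ saddle connections. An involution preserving this sphere fixes the zero and one other point. So at most two of these saddle connections contain periodic points. Rotation by $2\nu$ permutes the zeros transitively, so the same conclusion holds for every zero. ∎
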